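\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\arabic*)}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
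\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GKdim}{GKdim}

\title{The new intersection theorem for connected graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the graded form of the new intersection theorem does not extend to noncommutative algebras. For every $d\ge4$ we construct a prime connected graded algebra of Gelfand--Kirillov dimension $d$, generated in degree one and finite over its centre, which has a minimal graded free complex of length three with finite-dimensional homology. The Betti polynomial of the complex can be any Laurent polynomial vanishing to order at least $d$ at $1$. The length three is optimal, since we prove the theorem for complexes of length at most two, both over algebras finite over their centres and over arbitrary noetherian connected graded domains. Finally, we show that an algebra finite over its centre with a nonzero finite-dimensional graded module of finite projective dimension has even Cohen--Macaulay defect, and is Cohen--Macaulay if its dimension is at most four.
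\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $R$ be a commutative noetherian local ring, and let
\[
F\colon\quad 0\to F_s\to\cdots\to F_1\to F_0\to0
\]
be a complex of finitely generated free $R$-modules whose homology is nonzero and of finite length. The new intersection theorem states that $\dim R\le s$. It goes back to Peskine and Szpiro \cite{PS1,PS2}, and Roberts proved it in all characteristics \cite{Rob}. It contains Krull's height theorem, and it implies that a ring with a nonzero finitely generated module of finite injective dimension is Cohen--Macaulay, as asked by Bass \cite{Bas}. We refer to \cite[Chapter 9]{BH} for these consequences.

The graded case is the most accessible one, because it can be read on a single polynomial. Suppose that $R$ is a connected graded algebra over a field $\kk$, that $F_i=\bigoplus_jR(-j)^{\beta_{i,j}}$, and that the differentials preserve degrees. The \emph{Betti polynomial} of $F$ is
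\begin{equation}\label{eq:betti}
P_F(t)=\sum_{i,j}(-1)^i\beta_{i,j}\,t^j.
\end{equation}
Since the homology is finite-dimensional, $P_F$ is divisible by $(1-t)^d$, where $d=\dim R$. These are the equations of Herzog and K\"uhl \cite{HK}. Peskine and Szpiro used such polynomials to prove several homological conjectures for graded modules \cite{PS2}. Over a polynomial ring, the inequalities satisfied by the numbers $\beta_{i,j}$ are described by Boij--S\"oderberg theory \cite{ES,EE}.

Much of the homological algebra of local rings has been carried over to noncommutative connected graded algebras. J{\o}rgensen proved the Auslander--Buchsbaum and Bass formulas under the $\chi$-condition of Artin and Zhang \cite{Jor,AZ}, and Wu and Zhang obtained such identities for local rings \cite{WZ}. Stafford and Zhang proved that a noetherian connected graded PI algebra of finite self-injective dimension is Cohen--Macaulay \cite{StaZ}. Mori and Smith developed an intersection theory on noncommutative projective spaces \cite{MS}, and Mori studied intersection multiplicities over more general algebras \cite{Mor}. Some hypothesis on the algebra is needed for results of this kind, since Rogalski and Sierra constructed noetherian algebras of finite global dimension for which the Auslander--Buchsbaum formula fails \cite{RS}.

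The new intersection theorem is missing from this list, and we have found no answer in the literature to the question of whether it holds. The natural test class consists of the connected graded algebras that are finite over their centres. They satisfy the $\chi$-condition, all the usual notions of dimension agree for them, and the Herzog--K\"uhl equations remain valid. This paper decides the question for graded complexes over these algebras. The theorem holds in length at most two, and it fails in length three in every dimension $d\ge4$.

Throughout, $\kk$ is an arbitrary field, noetherian means left and right noetherian, and $\GKdim$ is the Gelfand--Kirillov dimension. A \emph{minimal complex of length $s$} over a connected graded algebra $A$ is a complex $0\to F_s\to\cdots\to F_0\to0$ of finitely generated graded free right modules with $F_0\neq0$, whose differentials preserve degrees and have entries in $A_{\ge1}$. Such a complex has $H_0(F)\neq0$. Our first result is the counterexample.

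\begin{introtheorem}\label{thm:A}
Let $d\ge3$, and let $P\in\ZZ[t^{\pm1}]$ be divisible by $(1-t)^d$. There are a connected graded algebra $A$ and a minimal complex $F$ of length three over $A$ with the following properties.
\begin{enumerate}
\item The algebra $A$ is prime and generated in degree one, and it is a finite module over a central polynomial subalgebra $\kk[x_1,\dots,x_d]$ with $\deg x_i=1$. In particular $A$ is noetherian and $\GKdim A=d$.
\item The homology of $F$ is finite-dimensional.
\item $P_F=P$.
\end{enumerate}
If $P=0$, then $F$ can be chosen of the form
\begin{equation}\label{eq:small}
0\to A(-2)^2\to A(-2)^2\oplus A(-1)^3\to A(-1)^3\oplus A^2\to A^2\to0.
\end{equation}
\end{introtheorem}

Thus the length of $F$ gives no bound on the dimension of $A$, and neither do its graded Betti numbers, since the shape \eqref{eq:small} is independent of $d$. By part (3), the Herzog--K\"uhl equations are the only constraint on the Betti polynomial of a complex of length three. For instance, such a complex can have the same Betti polynomial as the Koszul complex on $d$ variables, and its Euler characteristic can have either sign (Example \ref{ex:euler}).

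The algebra $A$ consists of the scalars and the endomorphisms of positive degree of a direct sum $E$ of shifted syzygies of a Koszul complex. Endomorphism rings of sums of syzygies are a familiar source of noncommutative resolutions \cite{DIITWY}. We cut the Koszul complex into complexes of length two, place them in two different homological positions, and add identity maps until every term is a sum of shifts of the single module $E$. An identity map between two differently shifted summands of $E$ has positive degree in $A$, which is what makes the resulting complex minimal. The graded multiplicities must balance exactly, and we achieve this with a multiplicity function that grows geometrically, stays constant, and then decays.

Our second result shows that three is the least length for which this can happen. It also covers domains that satisfy no polynomial identity.

\begin{introtheorem}\label{thm:B}
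Let $A$ be a noetherian connected graded algebra which is finite over its centre or is a domain. If $A$ has a minimal complex of length $s\le2$ with finite-dimensional homology, then $\GKdim A\le s$.
\end{introtheorem}

For algebras finite over their centres, the proof is the classical argument with a Cohen--Macaulay module, which is available in dimension at most two. For domains no $\chi$-condition is assumed. In this case we truncate the complex by degrees and compare ranks, in the spirit of Stephenson and Zhang \cite{SZ2} and of Eisenbud and Schreyer \cite{ES}.

The complexes of Theorem \ref{thm:A} are not resolutions (Remark \ref{rem:depth}). Our last result shows that resolutions obey a further constraint. An algebra finite over its centre is \emph{Cohen--Macaulay} if its depth equals its dimension.

\begin{introtheorem}\label{thm:C}
Let $A$ be a noetherian connected graded algebra which is finite over its centre and has a nonzero finite-dimensional graded module of finite projective dimension. Then $\GKdim A-\depth A$ is even. If moreover $\GKdim A\le4$ or $\depth A\le2$, then $A$ is Cohen--Macaulay.
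\end{introtheorem}

By graded Matlis duality, Theorem \ref{thm:C} answers Bass's question for finite-dimensional graded modules when $\GKdim A\le4$. We do not settle this question for graded modules in higher dimension, where the first undecided case has depth three and dimension five. We also do not know whether the algebra in Theorem \ref{thm:A} can be chosen to be a domain.

\subsection*{Organization of the paper} Section \ref{sec:prelim} collects the facts on Hilbert series and depth that we need. Section \ref{sec:alg} introduces the algebras and reduces the construction of complexes to a system of linear equations with nonnegative unknowns. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:three}, \ref{sec:two} and \ref{sec:mod}, respectively.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and recall how a Cohen--Macaulay module controls the Betti polynomial.

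An algebra $A=\bigoplus_{n\ge0}A_n$ is \emph{connected graded} if $A_0=\kk$ and every $A_n$ is finite-dimensional. The shifts of a graded module $Y$ are given by $Y(j)_n=Y_{n+j}$, and its Hilbert series is $h_Y(t)=\sum_n(\dim_\kk Y_n)t^n$. If $A$ is noetherian, then $A$ has subexponential growth \cite[Theorem 0.1]{SZ1}, so $h_Y(t)$ converges for $0<t<1$ whenever $Y$ is finitely generated.

Let $F$ be a minimal complex over $A$, with Betti polynomial defined by \eqref{eq:betti}, and let $Y$ be a finitely generated graded left $A$-module. Taking Euler characteristics in each degree gives
\begin{equation}\label{eq:euler}
P_F(t)\,h_Y(t)=\sum_i(-1)^i\,h_{H_i(F\otimes_AY)}(t).
\end{equation}

\begin{lemma}\label{lem:tensor}
Let $A$ be noetherian and connected graded, let $F$ be a minimal complex with finite-dimensional homology, and let $Y\neq0$ be a finitely generated graded left $A$-module. Then $F\otimes_AY$ has finite-dimensional homology, and $H_0(F\otimes_AY)\neq0$.
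\end{lemma}

\begin{proof}
The module $Y$ has a resolution by finitely generated free modules, so every $\Tor_p^A(H_q(F),Y)$ is finite-dimensional. These spaces form the second page of a spectral sequence converging to the homology of $F\otimes_AY$. By minimality, $H_0(F\otimes_AY)$ maps onto $F_0\otimes_A(Y/A_{\ge1}Y)$, which is nonzero by Nakayama's lemma.
\end{proof}

Suppose now that $A$ is noetherian and finite over its centre. By the Artin--Tate lemma and Noether normalization, $A$ is a finite module over a central graded polynomial subalgebra $R=\kk[z_1,\dots,z_d]$, and $d=\GKdim A$. For a nonzero finitely generated graded $A$-module $Y$, the order of the pole of $h_Y$ at $t=1$ is the Krull dimension of $Y$ over $R$. Taking $Y=A$ in \eqref{eq:euler}, we see that
\begin{equation}\label{eq:HK}
(1-t)^d\ \text{ divides }\ P_F
\end{equation}
whenever $F$ has finite-dimensional homology. So the hypothesis on $P$ in Theorem \ref{thm:A} is necessary.

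The algebra $A$ satisfies the $\chi$-condition, and local cohomology can be computed over $A$ or over $R$ \cite[\S8]{AZ}. Hence
\[
\depth Y=\inf\{i\mid\Ext^i_A(\kk,Y)\neq0\}
\]
is also the depth of $Y$ as an $R$-module. The Auslander--Buchsbaum formula
\begin{equation}\label{eq:AB}
\pd Y+\depth Y=\depth A
\end{equation}
holds for every nonzero finitely generated graded module $Y$ of finite projective dimension \cite[Theorem 3.2]{Jor}. We also use the acyclicity lemma of Peskine and Szpiro \cite[Lemme I.1.8]{PS1} in the following form. If a complex $0\to Y_s\to\cdots\to Y_0\to0$ of finitely generated graded $R$-modules has finite-dimensional homology, and $\depth Y_i\ge i$ for all $i$, then its homology is concentrated in degree zero.

\begin{lemma}\label{lem:CM}
Let $A$ be a noetherian connected graded algebra finite over its centre, and let $F$ be a minimal complex of length $s$ with finite-dimensional homology. Suppose that there is a nonzero finitely generated graded left $A$-module $Y$ which is Cohen--Macaulay of dimension $s$ over $R$. Then $P_F$ has a zero of order exactly $s$ at $t=1$, and $\GKdim A\le s$.
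\end{lemma}

\begin{proof}
By Lemma \ref{lem:tensor} and the acyclicity lemma, the right side of \eqref{eq:euler} is the Hilbert series of a nonzero finite-dimensional space. So it takes a positive value at $t=1$. Since $h_Y$ has a pole of order $s$ there, the first statement follows, and the second is then a consequence of \eqref{eq:HK}.
\end{proof}

\section{Endomorphism algebras of Koszul syzygies}\label{sec:alg}

In this section we define the algebras of Theorem \ref{thm:A} and explain how to assemble minimal complexes over them. We fix $d\ge3$ and put
\begin{equation}\label{eq:N}
R=\kk[x_1,\dots,x_d],\quad\deg x_i=1,\quad\kappa=2d+6,\quad N=\kappa+2.
\end{equation}
The particular values of $\kappa$ and $N$ matter only in Section \ref{sec:three}.

Let $K_\bullet$ be the Koszul complex on $x_1^{2N},\dots,x_d^{2N}$, so that $K_j=R(-2jN)^{\binom dj}$, and let $Z_j$ be the image of $K_j\to K_{j-1}$. We put
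\[
E_1=R,\quad E_j=Z_j\big((2j-1)N\big)\quad(2\le j\le d-1).
\]
These modules are torsion-free, and they are locally free away from the irrelevant ideal. Cutting $K_\bullet$ at its syzygies and shifting, we obtain complexes
\begin{equation}\label{eq:Cj}
\begin{aligned}
C_1&\colon&0&\to E_2(-3N)\to E_1(-2N)^{d}\to E_1\to0,\\
C_j&\colon&0&\to E_{j+1}(-2N)\to E_1(-N)^{\binom dj}\to E_j\to0\quad(2\le j\le d-2),\\
C_{d-1}&\colon&0&\to E_1(-3N)\to E_1(-N)^{d}\to E_{d-1}\to0.
\end{aligned}
\end{equation}
All of them are exact except $C_1$, whose only homology is $R/(x_1^{2N},\dots,x_d^{2N})$. So each $C_j$ is split exact after localizing at any prime other than the irrelevant ideal.

We record direct sums of shifts by vectors of Laurent polynomials. Let $\varepsilon_1,\dots,\varepsilon_{d-1}$ be the standard basis of $\ZZ[t^{\pm1}]^{d-1}$ and put $\one=\sum_j\varepsilon_j$. A Laurent polynomial, or a vector of Laurent polynomials, is \emph{nonnegative} if all its coefficients are nonnegative. For a nonnegative vector $v=\sum v_{j,n}t^n\varepsilon_j$ with integer coefficients we write
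\[
E[v]=\bigoplus_{j,n}E_j(-n)^{v_{j,n}},\quad C[v]=\bigoplus_{j,n}C_j(-n)^{v_{j,n}}.
\]
By \eqref{eq:Cj}, the complex $C[v]$ has the form
\begin{equation}\label{eq:Cv}
0\to E[Uv]\to E[Wv]\to E[v]\to0,
\end{equation}
where $W$ and $U$ are the $\ZZ[t^{\pm1}]$-linear maps given by
\begin{equation}\label{eq:WU}
\begin{aligned}
W\varepsilon_1&=d\,t^{2N}\varepsilon_1,&W\varepsilon_j&=\tbinom dj\,t^N\varepsilon_1\quad(2\le j\le d-1),\\
U\varepsilon_1&=t^{3N}\varepsilon_2,&U\varepsilon_j&=t^{2N}\varepsilon_{j+1}\quad(2\le j\le d-2),\qquad U\varepsilon_{d-1}=t^{3N}\varepsilon_1.
\end{aligned}
\end{equation}
The map $U$ permutes the basis up to powers of $t$, so it is invertible and $U^{-1}$ preserves nonnegativity. We put $L=I-W+U$.

\begin{lemma}\label{lem:w}
There is $w\in\ZZ[t^{\pm1}]^{d-1}$ with $Lw=(1-t^{2N})^d\,\one$.
\end{lemma}

\begin{proof}
Let $e_j$ be the image of $\varepsilon_j$ in the cokernel of $L$. Put $z_1=e_1$, $z_j=t^{(2j-1)N}e_j$ for $2\le j\le d-1$, and $z_d=t^{2dN}e_1$. By \eqref{eq:WU}, the defining relations of the cokernel are
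\[
z_j+z_{j+1}=\tbinom dj\,t^{2jN}e_1\quad(1\le j\le d-1).
\]
They show that the cokernel is generated by $e_1$, and their alternating sum is $(1-t^{2N})^de_1=0$. So $(1-t^{2N})^d$ annihilates the cokernel.
\end{proof}

Let $f\neq0$ be a nonnegative Laurent polynomial with integer coefficients. We define
\begin{equation}\label{eq:Af}
E=E[f\one],\quad A(f)=\kk\oplus\bigoplus_{n\ge1}\End_R(E)_n.
\end{equation}
Here $\End_R(E)_n$ is the space of endomorphisms raising degrees by $n$. Fix an integer $m_0$ such that every $R$-module $\Hom_R(E_i,E_j)$ is generated in degrees at most $m_0$.

\begin{lemma}\label{lem:alg}
The algebra $A(f)$ is connected graded and prime. It contains $R$ as a central subalgebra, it is a finite $R$-module, and it has finite codimension in $\End_R(E)$. If $f=\sum_{n=0}^Xf_nt^n$ with every $f_n>0$ and $X\ge m_0$, then $A(f)$ is generated in degree one.
\end{lemma}

\begin{proof}
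The graded $R$-module $\End_R(E)$ is finitely generated, so its part of degree at most zero is finite-dimensional. Hence $A(f)$ is a connected graded $R$-subalgebra of finite codimension, and it is finite over $R$. It is torsion-free over $R$, and its tensor product with the fraction field of $R$ equals that of $\End_R(E)$, which is a matrix algebra. So $A(f)$ is prime.

For the last statement, let $A'$ be the subalgebra generated by $\End_R(E)_1$. It contains $R$. The space $\End_R(E)_n$ is spanned by maps from one summand $E_i(-\alpha)$ of $E$ to a summand $E_j(-\beta)$, extended by zero. Such a map is given by an element
\[
\varphi\in\Hom_R(E_i,E_j)_m,\quad m=n+\alpha-\beta.
\]
In particular the identity of $E_i$, viewed as a map from a summand $E_i(-\alpha)$ to a summand $E_i(-\alpha-1)$, has degree one. Suppose that $n\ge1$ and $m\le X+1$. Then $\alpha-\beta\le m-1\le X$, so there are integers $\alpha',\beta'$ with
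\[
\alpha\le\alpha'\le X,\quad0\le\beta'\le\beta,\quad\alpha'-\beta'=m-1.
\]
All shifts from $0$ to $X$ occur in $E$, so our map factors as
\[
E_i(-\alpha)\to\cdots\to E_i(-\alpha')\xrightarrow{\ \varphi\ }E_j(-\beta')\to\cdots\to E_j(-\beta),
\]
where the unlabelled arrows are identity maps of degree one. The middle arrow has degree $m+\beta'-\alpha'=1$. So the map lies in $A'$. If $m>X+1$, then $\varphi$ is an $R$-linear combination of elements of $\Hom_R(E_i,E_j)_{X+1}$, because $X\ge m_0$. These give maps $E_i(-\alpha)\to E_j(-\beta)$ of degree $X+1+\beta-\alpha\ge1$, which lie in $A'$ by the previous case. Thus $A'=A(f)$.
\end{proof}

We build complexes over $A(f)$ out of identity maps and the complexes \eqref{eq:Cv}.

\begin{definition}\label{def:piece}
A \emph{position} is a pair $(i,j)$ with $0\le i\le3$ and $j\in\ZZ$. Let $v$ be a nonnegative vector with integer coefficients.
\begin{enumerate}
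\item An \emph{identity piece} of size $v$ consists of the complex $E[v]\xrightarrow{=}E[v]$ and two positions $(i,j_0)$, $(i+1,j_1)$ with $j_0<j_1$. Its target is placed at the first position and its source at the second. It \emph{contributes} $v$ to both positions.
\item A \emph{Koszul piece} of size $v$ consists of the complex $C[v]$ and three positions $(i,j_0)$, $(i+1,j_1)$, $(i+2,j_2)$ with $j_0<j_1<j_2$. The terms $E[v]$, $E[Wv]$, $E[Uv]$ are placed at these positions in this order, and the piece \emph{contributes} $v$, $Wv$, $Uv$ to them, respectively.
\end{enumerate}
In both cases, a term placed at $(i,j)$ is given homological degree $i$.
\end{definition}

\begin{lemma}\label{lem:assemble}
Let $\beta_{i,j}$ be nonnegative integers indexed by the positions, almost all zero, with $\beta_{0,j}\neq0$ for some $j$. Suppose that there is a finite family of pieces whose contributions to each position $(i,j)$ add up to $\beta_{i,j}\,t^jf\one$. Then $A=A(f)$ has a minimal complex $F$ of length three with finite-dimensional homology and with $F_i=\bigoplus_jA(-j)^{\beta_{i,j}}$.
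\end{lemma}

\begin{proof}
Let $G$ be the direct sum of the pieces. By hypothesis, the sum of the terms placed at $(i,j)$ is isomorphic to $E(-j)^{\beta_{i,j}}$. So $G_i=\bigoplus_jE(-j)^{\beta_{i,j}}$, and the differentials of $G$ are matrices whose entries are degree-preserving maps $E(-j)\to E(-j')$, that is, elements of $\End_R(E)_{j-j'}$. By Definition \ref{def:piece}, such an entry vanishes unless $j>j'$. Hence all entries lie in $A_{\ge1}$, and the same matrices define a minimal complex $F$ over $A$ with
\[
F\otimes_A\End_R(E)\cong\Hom_R(E,G).
\]
The complex $G$ is split exact at every prime of $R$ other than the irrelevant ideal. So $\Hom_R(E,G)$ is a complex of finitely generated $R$-modules with finite-dimensional homology. By Lemma \ref{lem:alg}, $F$ is a subcomplex of finite codimension, so its homology is finite-dimensional as well.
\end{proof}

\section{Complexes of length three}\label{sec:three}

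In this section we prove Theorem \ref{thm:A}. We keep the notation of Section \ref{sec:alg}. For the moment we allow rational coefficients in $f$ and in the sizes of the pieces, and we clear denominators at the end.

The construction is based on a \emph{block} of six positions
\[
p_1=(0,0),\quad p_2=(1,1),\quad p_3=(2,2),\quad p_4=(1,0),\quad p_5=(2,1),\quad p_6=(3,2).
\]
Any two consecutive positions $p_k,p_{k+1}$ in this list can carry an identity piece, whose size we call $u_k$. The triple $p_1,p_2,p_3$ can carry a Koszul piece of size $g$, and the triple $p_4,p_5,p_6$ can carry a Koszul piece of size $g'$. The total contributions $T_k$ of these seven pieces to the positions $p_k$ are
\begin{equation}\label{eq:six}
\begin{aligned}
T_1&=g+u_1,&T_2&=Wg+u_1+u_2,&T_3&=Ug+u_2+u_3,\\
T_4&=g'+u_3+u_4,&T_5&=Wg'+u_4+u_5,&T_6&=Ug'+u_5.
\end{aligned}
\end{equation}
Given $T_1,\dots,T_6$, $g$ and $g'$, the first five equations determine $u_1,\dots,u_5$ successively. The sixth then holds if and only if
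\begin{equation}\label{eq:alt}
T_1-T_2+T_3-T_4+T_5-T_6=L(g-g').
\end{equation}
The difficulty is to make every unknown nonnegative.

\begin{proposition}\label{prop:block}
Let $X\ge4N$, and put
\begin{equation}\label{eq:fg}
f=\sum_{n=0}^X(3/2)^{\min(n,\,X-n,\,\kappa)}\,t^n,\qquad g=g'=2\cdot\one+2\,t^{X+2}\,U^{-1}\one.
\end{equation}
Then the system \eqref{eq:six} with
\begin{equation}\label{eq:T}
T_1=T_4=2f\one,\quad T_2=T_5=3tf\one,\quad T_3=T_6=2t^2f\one
\end{equation}
has a solution with $u_1,\dots,u_5$ nonnegative. Moreover, the coefficient of $t^n$ in every component of every $u_k$ is at least $1$ for $N\le n\le X+2-N$.
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:alt} vanish, and the solution of \eqref{eq:six} is
\begin{equation}\label{eq:u}
\begin{aligned}
u_1&=2f\one-g,&u_2&=(3t-2)f\one+g-Wg,\\
u_5&=2t^2f\one-Ug,&u_4&=(3t-2t^2)f\one+Ug-Wg,\\
&&u_3&=(2-3t+2t^2)f\one-g+Wg-Ug.
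\end{aligned}
\end{equation}
Write $f_n$ for the coefficient of $t^n$ in $f$, and let $J$ be the interval $[N,X+2-N]$. We first locate the terms of $g$, $Wg$ and $Ug$. By \eqref{eq:WU}, the exponents occurring in them are as follows.
\[
\begin{array}{c|l}
g&0,\ \ X+2-3N,\ \ X+2-2N\\
Wg&N,\ \ 2N,\ \ X+2-2N,\ \ X+2-N\\
Ug&2N,\ \ 3N,\ \ X+2
\end{array}
\]
Since $X\ge4N$, all these terms lie in $J$, except for the term $2\cdot\one$ of $g$ and the term $2t^{X+2}\one$ of $Ug$. In each component, the coefficients of $g$ add up to $4$, and so do those of $Ug$. The coefficients of $Wg$ add up to $4(2^d-2)$.

Let $n\in J$. Since $N=\kappa+2$, we have $f_n=f_{n-1}=f_{n-2}=(3/2)^\kappa$, and $(3/2)^\kappa>2^{d+3}$ by \eqref{eq:N}. In each formula of \eqref{eq:u}, the term involving $f$ contributes $(3/2)^\kappa$ or $2(3/2)^\kappa$ to the coefficient of $t^n$. The other terms contribute at most $2^{d+2}$ in absolute value. So the coefficient is at least $1$.

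Let $n\notin J$. Put $a_n=2$ if $n=0$ and $b_n=2$ if $n=X+2$, and let $a_n$ and $b_n$ be zero otherwise. In every component, the coefficients of $t^n$ in $u_1,\dots,u_5$ are, in this order,
\[
2f_n-a_n,\quad3f_{n-1}-2f_n+a_n,\quad2f_n-3f_{n-1}+2f_{n-2}-a_n-b_n,\quad3f_{n-1}-2f_{n-2}+b_n,\quad2f_{n-2}-b_n.
\]
We have $f_0=f_X=1$, and the ratio of two consecutive nonzero coefficients of $f$ lies between $2/3$ and $3/2$. This shows that the first, second, fourth and fifth expressions are nonnegative. The third vanishes for $n\le1$ and for $n\ge X+1$, because $f_1=f_{X-1}=3/2$. If $2\le n\le X$, then one of $f_n$ and $f_{n-2}$ is at least $f_{n-1}$ and the other is at least $\frac23f_{n-1}$. So the third expression is at least $\frac13f_{n-1}>0$.
\end{proof}

Proposition \ref{prop:block} gives the complex \eqref{eq:small}. For a general Betti polynomial we use two blocks, one far below and one far above the degrees occurring in $P$. The positive coefficients in the range $J$ leave room to absorb the additional terms.

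\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:A}}]
Suppose first that $P=0$. Choose $X\ge\max(4N,m_0)$, and multiply $f$, $g$, $g'$ and the $u_k$ of Proposition \ref{prop:block} by $2^\kappa$, so that all coefficients become integers. By \eqref{eq:T}, Lemma \ref{lem:assemble} applies to $A=A(2^\kappa f)$ with
\[
\beta_{0,0}=\beta_{1,0}=2,\quad\beta_{1,1}=\beta_{2,1}=3,\quad\beta_{2,2}=\beta_{3,2}=2.
\]
This gives the complex \eqref{eq:small}, whose Betti polynomial is zero. Part (1) is Lemma \ref{lem:alg}.

Now let $P=\sum_j\pi_jt^j=(1-t)^dQ$ be arbitrary. Write $P=P_+-P_-$, where $P_+$ and $P_-$ are nonnegative and have no exponent in common, and put
\[
\theta=(1+t+\cdots+t^{2N-1})^d.
\]
With $w$ as in Lemma \ref{lem:w}, we have $L(Qw)=\theta P\one$. Write $Qw=\gamma-\gamma'$ with $\gamma$ and $\gamma'$ nonnegative and integral. Consider the two families of prescribed totals
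\begin{equation}\label{eq:pert}
\begin{aligned}
T^-&=(-\theta P_-\one,\ 0,\ 0,\ -\theta P_+\one,\ 0,\ 0),\\
T^+&=(0,\ 0,\ -\theta P_-\one,\ 0,\ 0,\ -\theta P_+\one).
\end{aligned}
\end{equation}
Both have alternating sum $\theta P\one=L(\gamma-\gamma')$. By \eqref{eq:alt}, the system \eqref{eq:six} with totals $T^\pm$ and with $(g,g')=(\gamma,\gamma')$ has an integral solution $(v_1^\pm,\dots,v_5^\pm)$, whose coefficients may be negative. Choose $c\ge0$ such that all exponents occurring in $P$ and in the $v_k^\pm$ lie in $[-c,c]$. Then choose an even integer $X\ge\max(4N+4c,m_0)$ and put $D=N+c$.

Let $f,g,u_1,\dots,u_5$ be given by Proposition \ref{prop:block} for this $X$. Write $f=f^-+f^+$, where $f^-$ consists of the terms of exponent at most $X/2$. For a positive integer $\lambda$, put
\begin{equation}\label{eq:final}
g^\pm=\lambda t^{\pm D}\theta g+f^\pm\gamma,\quad g'^{\,\pm}=\lambda t^{\pm D}\theta g+f^\pm\gamma',\quad u_k^\pm=\lambda t^{\pm D}\theta u_k+f^\pm v_k^\pm.
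\end{equation}
The vectors $g^\pm$ and $g'^{\,\pm}$ are nonnegative. We claim that the $u_k^\pm$ are nonnegative for large $\lambda$. Since $\theta$ is nonnegative with constant term $1$, the vector $t^{\pm D}\theta u_k$ is nonnegative, and its coefficients are at least $1$ in every component on the interval $J\pm D$. We have
\[
J-D=[-c,\ X+2-2N-c],\quad J+D=[2N+c,\ X+2+c].
\]
The exponents of $f^-v_k^-$ lie in $[-c,X/2+c]$, and those of $f^+v_k^+$ lie in $[X/2-c,X+c]$. Because $X/2\ge2N+2c$, these intervals are contained in $J-D$ and $J+D$, respectively. The vectors $f^\pm v_k^\pm$ do not depend on $\lambda$, so the claim follows. We fix such a $\lambda$.

We now choose the pieces. The \emph{lower block} and the \emph{upper block} consist of the positions $p_1,\dots,p_6$ with their second coordinates shifted by $-D$ and by $+D$, respectively. On the lower block we place seven pieces as in \eqref{eq:six}, of sizes $g^-,g'^{\,-},u_1^-,\dots,u_5^-$. On the upper block we do the same with $g^+,g'^{\,+},u_1^+,\dots,u_5^+$. For every $j$ with $\pi_j\neq0$ we add two identity pieces, of sizes $|\pi_j|t^j\theta f^-\one$ and $|\pi_j|t^j\theta f^+\one$, on the following pairs of positions.
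\[
\begin{array}{c|cc}
&\text{size }|\pi_j|t^j\theta f^-\one&\text{size }|\pi_j|t^j\theta f^+\one\\\hline
\pi_j>0&(1,-D),\ (2,j)&(2,j),\ (3,D+2)\\
\pi_j<0&(0,-D),\ (1,j)&(1,j),\ (2,D+2)
\end{array}
\]
These pairs are allowed by Definition \ref{def:piece}, since $|j|\le c<D-2$. For the same reason, the positions $(1,j)$ and $(2,j)$ belong to neither block.

The additional pieces contribute $|\pi_j|t^j\theta f\one$ to the position $(2,j)$ if $\pi_j>0$, and to the position $(1,j)$ if $\pi_j<0$. By \eqref{eq:pert}, they contribute $-f^-T^-$ to the lower block and $-f^+T^+$ to the upper block. By \eqref{eq:final} and linearity, the seven pieces on each block contribute $\lambda t^{\pm D}\theta T+f^\pm T^\pm$, with $T$ as in \eqref{eq:T}. So the total contribution to each block is $\lambda t^{\pm D}\theta T$.

After multiplying all sizes by $2^\kappa$, Lemma \ref{lem:assemble} applies to $A=A(2^\kappa\theta f)$. The multiplicities $\beta_{i,j}$ are $2\lambda,3\lambda,2\lambda,2\lambda,3\lambda,2\lambda$ on each block, and they are $|\pi_j|$ at the additional positions. Each block contributes zero to the Betti polynomial, so the resulting complex has $P_F=P$. The polynomial $\theta f$ has positive coefficients in all degrees from $0$ to its degree, which is at least $m_0$. So part (1) again follows from Lemma \ref{lem:alg}.
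\end{proof}

\begin{example}\label{ex:euler}
Take $P=\pm(1-t)^d$. Evaluating \eqref{eq:euler} at $t=1$ with $Y=A$ gives
\[
\sum_{i=0}^3(-1)^i\dim_\kk H_i(F)=\pm\rank_RA.
\]
So a minimal complex of length three can have nonzero Euler characteristic of either sign, in any dimension $d\ge3$.
\end{example}

The construction has a geometric form, obtained by sheafifying the complex $G$ in the proof of Lemma \ref{lem:assemble}.

\begin{corollary}\label{cor:bundle}
For every $n\ge2$ there are a nonzero vector bundle $\mathcal E$ on $\mathbb P^n_\kk$ and an exact sequence
\[
0\to\mathcal E(-2)^2\to\mathcal E(-2)^2\oplus\mathcal E(-1)^3\to\mathcal E(-1)^3\oplus\mathcal E^2\to\mathcal E^2\to0
\]
in which every component $\mathcal E(-j)\to\mathcal E(-j')$ with $j\le j'$ is zero. \qed
\end{corollary}

\begin{remark}\label{rem:noCM}
Let $A$ carry the complex \eqref{eq:small}. By Lemma \ref{lem:CM}, $A$ has no nonzero graded Cohen--Macaulay left module of dimension three. Dividing by a regular sequence in $R$ excludes those of higher dimension too. So the commutative proofs based on Cohen--Macaulay modules have no starting point over $A$.
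\end{remark}

\section{Complexes of length at most two}\label{sec:two}

In this section we prove Theorem \ref{thm:B}. The case of a domain rests on the following positivity statement. The rank of a module over a noetherian domain is its dimension after tensoring with the quotient division ring.

\begin{proposition}\label{prop:pos}
Let $A$ be a noetherian connected graded domain whose Hilbert function is unbounded, and let $F$ be a minimal complex of length $s\in\{1,2\}$ with finite-dimensional homology. Then the Laurent series $P_F(t)/(1-t)^s$ is nonzero and has nonnegative coefficients.
\end{proposition}

\begin{proof}
Let $a\in A$ be nonzero and homogeneous of degree $e>0$. Multiplication by $a$ is injective, so $h_A(t)\ge(\dim A_n)\,t^n/(1-t^e)$ for every $n$ and $0<t<1$. Since the Hilbert function is unbounded,
\begin{equation}\label{eq:large}
(1-t)\,h_A(t)\to\infty\quad\text{as }t\to1^-.
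\end{equation}
Finite-dimensional modules have rank zero, and free modules have no nonzero finite-dimensional submodule. In particular $H_2(F)=0$, where we put $F_2=0$ if $s=1$.

Write $P_F=\sum_j\pi_jt^j$ and fix $k\in\ZZ$. Let $F'\subseteq F$ be the subcomplex spanned by the basis elements of degree at most $k$, and let $F''=F/F'$. Put
\[
P_k(t)=\sum_{j\le k}\pi_jt^j,\quad Y_0=H_0(F'),\quad Y_1=H_2(F''),\quad\rho_i=\rank Y_i.
\]
We have $H_2(F')=0$ and an exact sequence $0\to Y_1\to H_1(F')\to H_1(F)$. Hence
\begin{equation}\label{eq:trunc}
P_k(1)=\rho_0-\rho_1,\quad P_k(t)\,h_A(t)=h_{Y_0}(t)-h_{Y_1}(t)-r(t),
\end{equation}
where $r$ is a Laurent polynomial.

If $s=1$, then $Y_1=0$, so the coefficient of $t^k$ in $P_F/(1-t)$ is $P_k(1)=\rho_0$.

Let $s=2$. The module $Y_0$ is generated in degrees at most $k$, and some $\rho_0$ of its homogeneous generators span a free submodule. The module $Y_1$ is contained in a free module with basis in degrees at least $k+1$, and its projection onto some $\rho_1$ of the coordinates is injective. So for $0<t<1$,
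\[
h_{Y_0}(t)\ge\rho_0\,t^kh_A(t),\quad h_{Y_1}(t)\le\rho_1\,t^{k+1}h_A(t).
\]
Substituting in \eqref{eq:trunc} and dividing by $t^{k+1}h_A(t)$ gives
\[
t^{-k-1}P_k(t)-P_k(1)\ \ge\ \rho_0\,(t^{-1}-1)-\frac{r(t)}{t^{k+1}h_A(t)}.
\]
We divide by $1-t$ and let $t\to1^-$. By \eqref{eq:large} the last term disappears, and we obtain
\[
\sum_{j\le k}(k+1-j)\,\pi_j\ \ge\ \rho_0.
\]
The left side is the coefficient of $t^k$ in $P_F/(1-t)^2$.

In both cases, the coefficient of $t^k$ is at least $\rho_0\ge0$. If $k$ is the least degree of a basis element of $F_0$, then the differential $F'_1\to F'_0$ vanishes by minimality. So $Y_0=F'_0\neq0$ and $\rho_0>0$.
\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:B}}]
If $s=0$, then $F_0$ is a nonzero finite-dimensional free module, so $A$ is finite-dimensional. Assume that $s\in\{1,2\}$.

Suppose that $A$ is finite over its centre, with $R=\kk[z_1,\dots,z_d]$ as in Section \ref{sec:prelim}. We may assume that $d\ge s$. Put $\bar R=R/(z_{s+1},\dots,z_d)$ and
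\[
Y=\Hom_{\bar R}\big(\Hom_{\bar R}(A\otimes_R\bar R,\bar R),\bar R\big).
\]
This is a finitely generated graded left $A$-module. Since $A$ is a faithful finite $R$-module, $A\otimes_R\bar R$ has positive rank over $\bar R$, so $Y\neq0$. Being a dual module over a polynomial ring in at most two variables, $Y$ is free over $\bar R$. So $Y$ is Cohen--Macaulay of dimension $s$, and Lemma \ref{lem:CM} gives $\GKdim A\le s$.

Suppose that $A$ is a domain. If its Hilbert function is bounded, then $\GKdim A\le1\le s$. Otherwise Proposition \ref{prop:pos} applies. A nonzero Laurent polynomial with nonnegative coefficients does not vanish at $1$, so $P_F$ is not divisible by $(1-t)^{s+1}$. By \eqref{eq:euler}, $P_Fh_A$ is a Laurent polynomial, and therefore $h_A(t)=O\big((1-t)^{-s}\big)$ as $t\to1^-$. It follows that
\[
\sum_{i\le n}\dim_\kk A_i\le(1-1/n)^{-n}\,h_A(1-1/n)=O(n^s),
\]
so $\GKdim A\le s$.
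\end{proof}

\section{Modules of finite projective dimension}\label{sec:mod}

In this section we prove Theorem \ref{thm:C} by comparing a resolution with its dual.

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:C}}]
Passing to the opposite algebra if necessary, we may assume that the given module $M$ is a right module. Put $d=\GKdim A$, and let $F$ be the minimal free resolution of $M$. By \eqref{eq:AB}, its length is $s=\depth A$, and $s\le d$.

Since $M$ has a finite filtration by shifts of $\kk$, we have $\Ext^i_A(M,A)=0$ for $i<s$. The left module $M'=\Ext^s_A(M,A)$ is nonzero, because $F$ is minimal. It is finitely generated over $R$ and annihilated by a power of the irrelevant ideal, so it is finite-dimensional. Taking Hilbert series in $F$ and in $\Hom_A(F,A)$ gives
\[
P_F(t)\,h_A(t)=h_M(t),\quad P_F(t^{-1})\,h_A(t)=(-1)^s\,h_{M'}(t).
\]
The first identity shows that $P_F$ has a zero of order exactly $d$ at $t=1$. Dividing the second identity by the first and letting $t\to1$, we get
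\[
(-1)^d=(-1)^s\,\frac{\dim_\kk M'}{\dim_\kk M}.
\]
Hence $d-s$ is even.

If $s\le2$, then $d\le s$ by Theorem \ref{thm:B}, so $d=s$. If $d\le4$ and $s\ge3$, then $0\le d-s\le1$, and $d=s$ by parity.
\end{proof}

\begin{remark}\label{rem:depth}
The algebras $A(f)$ of \eqref{eq:Af} are proper submodules of finite codimension in the torsion-free $R$-modules $\End_R(E)$, so they have depth one. By Theorem \ref{thm:C}, they have no nonzero finite-dimensional graded module of finite projective dimension. In particular the complexes of Theorem \ref{thm:A} have nonzero homology in some positive homological degree. By Lemma \ref{lem:CM} and Theorem \ref{thm:C}, an algebra finite over its centre which is not Cohen--Macaulay and has such a module would have depth $s\ge3$ and dimension at least $s+2$. If the module is a right module, the algebra would also have no graded Cohen--Macaulay left module of dimension $s$. We do not know whether such an algebra exists.
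\end{remark}

\end{document}
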